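\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\iu{\mathrm{i}}
\newcommand\diff[1]{\mathrm{d}#1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the uniqueness of the Wiener--Hopf factorisation
of Lévy processes and random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Döring, Savov, Trottner and Watson showed that an unkilled Lévy process or
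  random walk has only one spatial Wiener--Hopf factorisation. We deduce their
  result from Liouville's theorem by taking square roots of the factors.
\end{abstract}

\section{Introduction}

Consider a real-valued Lévy process $X$, unkilled and not identically zero,
and write $\EE e^{\iu zX_t}=e^{-t\psi(z)}$. With a suitable normalisation of
local times, the characteristic exponents $\kappa_+$ and $\kappa_-$ of its
ascending and descending ladder height processes satisfy
\begin{equation}\label{e:whf-0}
  \psi(z)=\kappa_+(z)\kappa_-(-z),\qquad z\in\RR.
\end{equation}
This is the spatial Wiener--Hopf factorisation \cite[Theorem~6.15]{Kyp}.
Ladder height processes are subordinators, a term which here always allows for
killing, and so their exponents are defined on all of
$\CC_u=\{z\in\CC:\Im z\ge0\}$.

Döring, Savov, Trottner and Watson \cite[Theorem~1]{DSTW} proved that
\eqref{e:whf-0} determines the two factors up to a constant. The purpose of
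this note is to give an elementary proof of their theorem, which reads as
follows.

\begin{theorem}\label{thm:main}
  Let $\kappa_\pm$ and $\kappa'_\pm$ be characteristic exponents of
  subordinators such that
  \begin{equation}\label{e:whf}
    \psi(z)=\kappa_+(z)\kappa_-(-z)=\kappa'_+(z)\kappa'_-(-z),
    \qquad z\in\RR.
  \end{equation}
  Then $\kappa_+=c\kappa'_+$ and $\kappa'_-=c\kappa_-$ on $\CC_u$, for a
  constant $c>0$.
\end{theorem}

The exclusion of the zero process, tacit in \cite{DSTW}, is necessary: when
$\kappa_+=\kappa_+'=0$, the other two factors are arbitrary.

The theorem allows one to recognise ladder height processes from a
factorisation found by any means. In the terminology of Vigon \cite{Vig}, two
subordinators are \emph{friends} if their exponents satisfy \eqref{e:whf-0}
for some Lévy process, called their \emph{bonding process}. As in
\cite[Corollary~2]{DSTW}, one obtains:

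\begin{corollary}\label{coro:levy}
  Let $H^+$ and $H^-$ be friends with bonding process $X$, not identically
  zero. The local times of $X$ can be normalised so that its ascending and
  descending ladder height processes have the laws of $H^+$ and $H^-$.
\end{corollary}

For killed processes, uniqueness is classical. The ratios
$\kappa_+(z)/\kappa'_+(z)$ and $\kappa'_-(-z)/\kappa_-(-z)$ join along the
real line to form an entire function $F$, and a growth estimate for $\log F$
forces $F$ to be constant. A version of this argument is given by Kuznetsov
\cite[Lemma~2]{Kuz}, following Sato \cite[Lemma~45.6]{Sato}. Without killing,
two obstacles appear. The zeros of $\psi$, which include the origin and may
fill a lattice, are possible singularities of $F$. Moreover, a factor can come
arbitrarily close to zero far out on the real line, so there is no evident
bound on the growth of $F$. The authors of \cite{DSTW} report that their
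attempts to use Liouville's theorem did not succeed. Their proof, the only
earlier one of the full statement that we know, uses tempered distributions
and the renewal theorem, and needs a separate and longer analysis for lattice
processes.

We overcome both obstacles at once by bounding the argument of $F$ in place of
its modulus. All five functions in \eqref{e:whf} have non-negative real part.
As a result, $F$ has a holomorphic square root $G$ with $\Re G\ge0$. The
function $1/(1+G)$ is then bounded, so its singularities are removable and it
is constant. No growth estimate is required, and lattice processes are treated
together with all others.

The ingredients are well known. The function $F$ comes from the classical
proof and is also the object studied in \cite{DSTW}. The map
$w\mapsto1/(1+\sqrt w)$ is the textbook device for showing that an entire
function which omits a half-line is constant. Bounds on the argument underlie
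the Wiener--Hopf theory of processes with completely monotone jumps, due to
Rogers \cite{Rog} and Kwaśnicki \cite{Kwa-cm}. The scheme of gluing across the
real line, removing an exceptional set and applying Liouville's theorem was
used by Kwaśnicki \cite{Kwa-trace} to show that a random walk is determined by
its upward space-time factor; there, boundedness comes from the factorisation
of functions of bounded type. What we add is the observation that, for
Theorem~\ref{thm:main}, a square root is enough.

The result for random walks \cite[Theorem~3]{DSTW} follows too. Let $(S_n)$ be
a random walk with $S_0=0$ and $\PP(S_1\ne0)>0$, and put
\[
  \tau^+=\inf\{n\ge1:S_n>0\},\qquad \tau^-=\inf\{n\ge1:S_n\le0\}.
\]
Its first strict ascending and weak descending ladder heights are
$W^+=S_{\tau^+}$ and $W^-=-S_{\tau^-}$, with $W^\pm=\infty$ when
$\tau^\pm=\infty$. For a random variable $V$ with values in $[0,\infty]$, write
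$\kappa_V(z)=1-\EE[e^{\iu zV};V<\infty]$. The factorisation of the walk
\cite[Corollary~12.2.2]{Bor} is then
\begin{equation}\label{e:rw}
  1-\EE e^{\iu zS_1}=\kappa_{W^+}(z)\,\kappa_{W^-}(-z),\qquad z\in\RR.
\end{equation}

\begin{theorem}\label{thm:rw}
  Let $V^+$ and $V^-$ be random variables with values in $(0,\infty]$ and
  $[0,\infty]$, respectively. If \eqref{e:rw} holds with $V^\pm$ in place of
  $W^\pm$, then $V^+\overset{d}{=}W^+$ and $V^-\overset{d}{=}W^-$.
\end{theorem}

\section{Proofs}

We first recall the standard facts about exponents that will be needed. The
exponent of a subordinator has the form
\begin{equation}\label{e:lk}
  \kappa(z)=q-\iu dz+\int_{(0,\infty)}(1-e^{\iu zx})\,\mu(\diff x),
  \qquad z\in\CC_u,
\end{equation}
with $q,d\ge0$ and $\int(1\wedge x)\,\mu(\diff x)<\infty$. Since
$|1-e^{\iu zx}|\le\min(2,|z|x)$, it is continuous on $\CC_u$ and holomorphic in
the interior. Since $\Re e^{\iu zx}\le e^{-x\Im z}$, we have
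\begin{equation}\label{e:pos}
  \Re\kappa(z)\ge\kappa(\iu\Im z)\ge0,
\end{equation}
and the second inequality is strict if $\Im z>0$ and $\kappa\not\equiv0$.

Likewise $\Re\psi\ge0$, because $|\EE e^{\iu zX_1}|\le1$. The zero set
$Z=\{z\in\RR:\psi(z)=0\}$ has no accumulation point. Indeed, choose $t>0$ and a
point $x\ne0$ in the support of $X_t$. If $\psi(z)=0$, then $e^{\iu zX_t}=1$
almost surely, so $e^{\iu zx}=1$; thus $Z\subset(2\pi/x)\ZZ$.

Throughout, $\sqrt{\,\cdot\,}$ is the principal square root, which is
holomorphic on $\CC\setminus(-\infty,0]$. We shall define a square root of $F$
in each half-plane. The following lemma shows that these have non-negative
real part, and that their signs match on the real line.

\begin{lemma}\label{l:sqrt}
  Let $a$ and $b$ be non-zero complex numbers with non-negative real part.
  Then $\Re(\sqrt a/\sqrt b)\ge0$. If $ab\notin(-\infty,0)$, then also
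  $\sqrt a\sqrt b=\sqrt{ab}$.
\end{lemma}

\begin{proof}
  Let $\alpha,\beta\in[-\pi/2,\pi/2]$ be the arguments of $a$ and $b$. Then
  $\sqrt a/\sqrt b$ has argument $(\alpha-\beta)/2\in[-\pi/2,\pi/2]$. If
  $ab\notin(-\infty,0)$, then $\alpha+\beta\in(-\pi,\pi)$, so $\alpha+\beta$ is
  the principal argument of $ab$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  As $\psi\not\equiv0$, none of the four factors vanishes identically. By
  \eqref{e:pos} and \eqref{e:whf}, the numbers under the square roots in
  \[
    G(z)=
    \begin{cases}
      \sqrt{\kappa_+(z)}\Big/\sqrt{\kappa'_+(z)}, & \Im z\ge0,\\[1.5ex]
      \sqrt{\kappa'_-(-z)}\Big/\sqrt{\kappa_-(-z)}, & \Im z\le0,
    \end{cases}
    \qquad z\in\CC\setminus Z,
  \]
  are therefore non-zero and have non-negative real part. The two formulae
  agree at $z\in\RR\setminus Z$, since $\Re\psi(z)\ge0$ and Lemma~\ref{l:sqrt}
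  gives
  \[
    \sqrt{\kappa_+(z)}\sqrt{\kappa_-(-z)}
    =\sqrt{\psi(z)}
    =\sqrt{\kappa'_+(z)}\sqrt{\kappa'_-(-z)}.
  \]
  Hence $G$ is continuous on $\CC\setminus Z$ and holomorphic off the real
  line. By Morera's theorem, it is holomorphic on $\CC\setminus Z$.

  Lemma~\ref{l:sqrt} also gives $\Re G\ge0$, so $1/(1+G)$ is holomorphic on
  $\CC\setminus Z$ with modulus at most~$1$. The points of $Z$ are isolated,
  and by Riemann's theorem on removable singularities $1/(1+G)$ extends to a
  bounded entire function. By Liouville's theorem it is constant.

  Thus $G^2$ is constant, with value $c=\kappa_+(\iu)/\kappa'_+(\iu)>0$. This
  says that $\kappa_+=c\kappa'_+$ on $\CC_u\setminus Z$ and
  $\kappa'_-=c\kappa_-$ on $\CC_u\setminus(-Z)$. By continuity, both identities
  hold on $\CC_u$.
\end{proof}

\begin{remark}
  About $\psi$, the proof uses only that its zeros are isolated and that it
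  takes no value in $(-\infty,0)$. Both properties hold for the product
  $\kappa_+(z)\kappa_-(-z)$ of \emph{any} two non-zero subordinator exponents.
  The real zeros of each factor lie in a lattice, as shown above, or are absent
  if there is killing. A negative value at $z$ would make both factors purely
  imaginary. By \eqref{e:lk}, their characteristics would then satisfy
  $q_\pm=0$ and $e^{\iu zx}=1$ for $\mu_\pm$-almost every $x$, and the product
  would equal $d_+d_-z^2\ge0$, a contradiction. The same proof therefore covers
  killed processes, and even pairs of subordinators which are not friends.
\end{remark}

For completeness we derive the two remaining statements, the second by the
reduction to compound Poisson processes used in \cite{DSTW}.

\begin{proof}[Proof of Corollary~\ref{coro:levy}]
  Let $\kappa_\pm$ be the ladder height exponents in \eqref{e:whf-0}. By
  Theorem~\ref{thm:main}, $H^+$ and $H^-$ have exponents $\kappa_+/c$ and
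  $c\kappa_-$ for some $c>0$. Multiplying a local time by a constant divides
  the corresponding ladder height exponent by that constant. It suffices to
  multiply the local time at the supremum by $c$, and that at the infimum by
  $1/c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rw}]
  The left-hand side of \eqref{e:rw} is the exponent of a non-zero compound
  Poisson process. For any $V$ with values in $[0,\infty]$, the function
  \[
    \kappa_V(z)=\PP(V=\infty)+\int_{(0,\infty)}(1-e^{\iu zx})\,\PP(V\in\diff x)
  \]
  has the form \eqref{e:lk}. Theorem~\ref{thm:main} thus yields
  $\kappa_{W^+}=c\kappa_{V^+}$ and $\kappa_{V^-}=c\kappa_{W^-}$ on $\CC_u$.
  Since $W^+$ and $V^+$ are strictly positive, $\kappa_{W^+}(\iu y)$ and
  $\kappa_{V^+}(\iu y)$ both tend to $1$ as $y\to\infty$, and so $c=1$. By the
  uniqueness of Fourier transforms, $\kappa_V$ determines the law of $V$, and
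  the claim follows.
\end{proof}

\end{document}
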